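\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ov}{\overline}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\allowdisplaybreaks

\title[All the companions of a generalisation of Schur's theorem]{All the companions, and a refinement, of a generalisation of Schur's theorem to overpartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dousse proved an identity for overpartitions in $2^r-1$ colours which contains many generalisations of Schur's theorem, and which is known to hold for $r!$ matrices of minimal differences. We characterise all the matrices for which it holds. Their number is $(r+1)!$ for $r=2,3$, and it grows like $\exp\left((1+o(1))r^22^{r-3}\right)$. We also refine the identity by counting the non-overlined parts of each primary colour separately. The proofs combine a bijection, a computation of variances and an induction on chains of colours.
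\end{abstract}

\maketitle

\section{Introduction}

By a partition of $n$ we mean a way of writing $n$ as a sum of positive integers, listed from largest to smallest. Our starting point is an identity published by Schur~\cite{Schur} in 1926.

\begin{theorem}[Schur]
Every $n$ has as many partitions into distinct parts not divisible by $3$ as it has partitions in which any two parts are at least $3$ apart and any two multiples of $3$ are at least $6$ apart.
\end{theorem}

Identities with the same product side but different difference conditions are called companions. With their method of weighted words~\cite{AG93}, Alladi and Gordon showed that Schur's theorem is one of six companions~\cite{AG95}. In another direction, Andrews~\cite{And68,And69} passed from two residue classes to $r$ classes in two ways. Corteel and Lovejoy~\cite{CL} derived both of his theorems from a single identity for partitions in $2^r-1$ colours.

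An overpartition is a partition in which one may overline the first copy of each part. Lovejoy~\cite{Lov05} extended Schur's theorem to overpartitions, and Dousse~\cite{Dousse} did the same for the theorem of Corteel and Lovejoy. We need some notation to state her result.

Fix $r\geq1$ and call the elements of $[r]=\{1,\dots,r\}$ \emph{primary colours}. A \emph{colour} is a non-empty subset $S$ of $[r]$. We put $u_S=\prod_{i\in S}u_i$, and we write $S<T$ if $\max S<\min T$. The symbol $\chi(P)$ is $1$ if $P$ is true and $0$ otherwise.

Let $H$ be an integer matrix indexed by the colours. Let $\E(H)$ be the set of finite sequences $\lambda=(\lambda_1,\dots,\lambda_m)$ of integers, where $\lambda_i$ has a colour $S_i$ and may be overlined, such that $\lambda_m\geq0$ and
\begin{equation}\label{diff}
\lambda_i-\lambda_{i+1}\geq H(S_i,S_{i+1})+\chi(\lambda_{i+1}\text{ is overlined})\qquad(1\leq i<m).
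\end{equation}
The empty sequence is included. If $H$ has no negative entry, these sequences are coloured overpartitions into non-negative parts. Write $|\lambda|$ for the sum of the parts and $k(\lambda)$ for the number of non-overlined parts. With $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$, set
$$F_H=\sum_{\lambda\in\E(H)}u_{S_1}\cdots u_{S_m}d^{k(\lambda)}q^{|\lambda|},\qquad
\Phi=\prod_{i=1}^r\frac{(-u_i;q)_\infty}{(du_i;q)_\infty}.$$
The product $\Phi$ generates the set $\D$ of overpartitions into non-negative parts in the primary colours. We view an element of $\D$ as a pair $(\mu,\nu)$, where $\mu$ is the set of overlined coloured parts and $\nu$ is the multiset of the other parts.

\begin{theorem}[Dousse]\label{dousse}
If $H(S,T)=|T|-1+\chi(S<T)$, then $F_H=\Phi$.
\end{theorem}

Let us call any matrix $H$ with $F_H=\Phi$ a \emph{companion}. Relabelling the primary colours in Theorem~\ref{dousse} gives $r!$ companions, as observed in~\cite{CL} for $d=0$ and in~\cite{Dousse} in general. To our knowledge no others were known for $r\geq3$.

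The aim of this paper is to find all of them. Consider a subset $L$ of $[r]$ and a binary relation $\to$ on the colours. A \emph{chain} of length $j$ is a sequence $S_1\to\cdots\to S_j$, and it is a chain \emph{on $J$} if the union of its colours is $J$. We say that $(L,\to)$ is \emph{admissible} if the following two conditions hold.
\begin{enumerate}
\item[(A1)] The colours in any chain are pairwise disjoint.
\item[(A2)] For every colour $J$ and $2\leq j\leq|J|$,
$$\sum_{\substack{S_1\to\cdots\to S_j\\ \text{on }J}}q^{\sum_{i}(i-1)|S_i|}\,t^{|S_j\cap L|}
=\sum_{\substack{w_1+\cdots+w_j=|J|\\ w_1,\dots,w_j\geq1}}q^{\sum_{i}(i-1)w_i}\,t^{\min(w_j,|J\cap L|)}.$$
\end{enumerate}
These are finitely many conditions, and they involve only ordered set partitions of subsets of $[r]$. Our main result is the following.

\begin{theorem}\label{main}
An integer matrix $H$ satisfies $F_H=\Phi$ if and only if there is an admissible pair $(L,\to)$ such that, for all colours $S$ and $T$,
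\begin{equation}\label{shape}
H(S,T)=|S\cap L|+|T\setminus L|-1+\chi(S\to T).
\end{equation}
\end{theorem}

We shall see that such a matrix has no negative entry. The simplest admissible pairs are $(L_p,<)$, where $L_p=\{p+1,\dots,r\}$. Indeed, each composition of $|J|$ gives exactly one increasing chain on $J$, whose last colour consists of the $w_j$ largest elements of $J$. The corresponding case of Theorem~\ref{main} is also a step in its proof.

\begin{theorem}\label{family}
For $0\leq p\leq r$, the matrix
$$H_p(S,T)=\#\{i\in S:i>p\}+\#\{i\in T:i\leq p\}-1+\chi(S<T)$$
is a companion.
\end{theorem}

Theorem~\ref{dousse} is the case $p=r$. For $r\geq2$, relabelling gives $(r+1)!$ different companions. When $r=2$ they correspond to the six orderings of the three colours, as in~\cite{AG95}. For $r\geq4$ there are more. For example, when $r=4$, Theorem~\ref{dousse} remains true if the values $H(\{1,2\},\{3,4\})=2$ and $H(\{1,3\},\{2,4\})=1$ are exchanged.

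\begin{theorem}\label{count}
Let $\kappa(r)$ be the number of companions. Then $\kappa(2)=6$, $\kappa(3)=24$, $\kappa(4)=216$, and
$$\log\kappa(r)=2^{r-3}\left(r^2+O(r\log r)\right)\qquad(r\to\infty).$$
\end{theorem}

Every companion gives an identity of Andrews' type.

\begin{corollary}\label{dilated}
Let $a_1,\dots,a_r,N$ be positive integers such that the sums $a_S=\sum_{i\in S}a_i$ are distinct and at most $N$, and let $H$ be a companion. Consider the overpartitions of $n$ into parts congruent to some $a_i$ modulo $N$, with $k$ non-overlined parts. They are equinumerous with the sequences $(\lambda_1,\dots,\lambda_m)$ of positive integers with sum $n$, all but $k$ of them overlined, such that $\lambda_i\equiv a_{S_i}\pmod N$ for some colours $S_i$ and
$$\lambda_i-\lambda_{i+1}\geq N\bigl(H(S_i,S_{i+1})+\chi(\lambda_{i+1}\text{ is overlined})\bigr)+a_{S_i}-a_{S_{i+1}}.$$
\end{corollary}

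Our proof starts from a refinement of Theorem~\ref{dousse}. The \emph{word} of $\lambda\in\E(H_r)$ lists the elements of $S_1$ in increasing order, then those of $S_2$, and so on. Order the integers in the primary colours by $0_1<\cdots<0_r<1_1<\cdots$. The \emph{word} of $(\mu,\nu)\in\D$ lists the colours of the parts of $\mu$ from smallest to largest, followed by the colours of the parts of $\nu$ from largest to smallest.

\begin{theorem}\label{refinement}
There is an explicit bijection from $\D$ to $\E(H_r)$ which preserves the sum of the parts, the number of non-overlined parts and the word. In particular, if $k_i(\lambda)$ is the number of letters $i$ among the last $k(\lambda)$ letters of the word of $\lambda$, then
$$\sum_{\lambda\in\E(H_r)}u_{S_1}\cdots u_{S_m}\,d_1^{k_1(\lambda)}\cdots d_r^{k_r(\lambda)}q^{|\lambda|}=\prod_{i=1}^r\frac{(-u_i;q)_\infty}{(d_iu_i;q)_\infty}.$$
\end{theorem}

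Setting all $d_i=d$ gives a bijective proof of Theorem~\ref{dousse}, which we never assume. Products in which only one primary colour has a denominator were interpreted, with other sets of overpartitions, by Lovejoy~\cite{Lov17} for $r=2$ and by Velenik~\cite{Vel} for all $r$. Konan~\cite{Konan} obtained independent parameters and word-preserving bijections for conditions of Siladi\'c type, where a part carries at most two primary colours.

There is also a link with statistics on words. After reversing the alphabet, $\sum_i iH_r(S_i,S_{i+1})$ is the major index on ordered multiset partitions of Remmel and Wilson~\cite{RW,Wilson}. By Lemma~\ref{parts} below, Theorem~\ref{main} classifies the statistics $\sum_i iH(S_i,S_{i+1})$ with the same distribution for every content and number of blocks. Classifications in this spirit for words are due to Foata and Zeilberger~\cite{FZ} and Kasraoui~\cite{Kas}.

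Two questions remain open. We have no exact formula for $\kappa(r)$, and we do not know whether the identity $F_H=\Phi$ at $d=0$ alone forces $H$ to be a companion.

Section~2 derives Corollary~\ref{dilated} and Theorem~\ref{count} from Theorem~\ref{main}. Section~3 contains the bijection, and Section~4 the proofs of Theorems~\ref{family} and~\ref{main}.

\section{The companions and their number}

\subsection{Proof of Corollary~\ref{dilated}}
Substitute $q\mapsto q^N$ and $u_i\mapsto q^{a_i}$ in $F_H=\Phi$. A part $x$ of colour $S$ becomes $Nx+a_S$. As $x$ runs over the non-negative integers, this runs over the positive integers congruent to $a_S$ modulo $N$, and the residue determines $S$. Condition~\eqref{diff} becomes the stated one. \qed

\subsection{Proof of Theorem~\ref{count} for $r\leq4$}
For $r\geq2$, the matrix~\eqref{shape} determines the admissible pair, because $H(\{i,x\},\{x\})=\chi(i\in L)$ for $i\neq x$. So $\kappa(r)$ counts admissible pairs.

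\begin{lemma}\label{pairs}
Let $(L,\to)$ be admissible.
\begin{enumerate}
\item[(a)] For every colour $J$ and $1\leq w<|J|$, there is exactly one chain $S\to T$ on $J$ with $|T|=w$. It satisfies $|T\cap L|=\min(w,|J\cap L|)$.
\item[(b)] There is a unique relabelling of $[r]$ after which $\{x\}\to\{y\}$ if and only if $x<y$. After it, $L=L_p$ for some $p$.
\item[(c)] With this labelling, $S\to T$ implies $\min(S\cup T)\in S$ and $\max(S\cup T)\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is (A2) for $j=2$. By (a), any two singletons are related in exactly one direction, and by (A1) there is no cycle. So they are totally ordered. Again by (a), $\{x\}\to\{y\}$ whenever $x\notin L$ and $y\in L$. This proves (b).

Let $x<\min S$. By (a) there is a chain $\{y\}\to U$ on $S\cup\{x\}$. If $y\neq x$, then $\{x\}\to\{y\}\to U$ contradicts (A1). Hence $\{x\}\to S$, and by (A1), $S\to T$ implies $x\notin T$. This proves the claim on the minimum, and the claim on the maximum is symmetric.
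\end{proof}

An entry of~\eqref{shape} could only be negative if $S\cap L=\emptyset$ and $T\subseteq L$. In that case (a), applied to $S\cup T$, gives $S\to T$. So companions have no negative entry.

By (a) and (c), the relations $\to$ and $<$ agree on all pairs with $|S\cup T|\leq3$. Together with Theorem~\ref{family}, this gives $\kappa(r)=(r+1)!$ for $r=2,3$.

For $r=4$, the only other possibility is to replace the arrow $\{1,2\}\to\{3,4\}$ by $\{1,3\}\to\{2,4\}$. Neither arrow lies in a longer chain, since nothing precedes a colour containing $1$ and nothing follows a colour containing $4$. The new relation is therefore admissible exactly when $|\{2,4\}\cap L_p|=|\{3,4\}\cap L_p|$, that is, when $p\neq2$. Thus $\kappa(4)=4!\,(5+4)=216$. \qed

\subsection{Proof of Theorem~\ref{count} for large $r$}
Let
$$B(r)=\sum_{n=0}^r\binom rn\sum_{w=0}^n\log\binom nw.$$
By Stirling's formula, the inner sum is $n^2/2+O(n\log(n+1))$. Since $\sum_n\binom rnn^2=2^{r-2}r(r+1)$, we get $B(r)=2^{r-3}(r^2+O(r\log r))$. Lemma~\ref{pairs}(a) gives $\kappa(r)\leq2^re^{B(r)}$, which is the upper bound.

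For the lower bound, take $L=\emptyset$ and $b=\lceil\log_2r\rceil$, with $r$ so large that $2b\leq r$. Call the first $b$ primary colours \emph{low}, the last $b$ \emph{high} and the others \emph{middle}. A \emph{bridge} is a pair $(X\cup M_1,Y\cup M_2)$, where $X$ is a non-empty set of low elements, $Y$ is a non-empty set of high elements, and $M_1,M_2$ are disjoint sets of middle elements. Its \emph{type} is $(X,Y,M_1\cup M_2,|M_2|)$. There are $\binom{|M|}w$ bridges of type $(X,Y,M,w)$, and exactly one of them satisfies $S<T$.

Choose one bridge of each type arbitrarily. Let $S\to T$ if $(S,T)$ is a chosen bridge, or if it is not a bridge and $S<T$. We claim that $(\emptyset,\to)$ is admissible.

Suppose that a chain uses a bridge $(S,T)$ of type $(X,Y,M,w)$. As $S$ has no high element, an arrow into $S$ is not a bridge. It therefore comes from a colour $S'<X$, all of whose elements are low. Repeating this, the colours before $S$ form an increasing chain below $X$. Likewise, the colours after $T$ form an increasing chain above $Y$. Conversely, any two such chains can be attached to $S\to T$.

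So replacing a chosen bridge by the increasing bridge of the same type is a bijection from the chains of $\to$ to the chains of $<$. It preserves the sizes of the colours and their union as a multiset, which proves the claim. Counting the choices gives
$$\log\kappa(r)\geq(2^b-1)^2B(r-2b)=2^{r-3}\left(r^2+O(r\log r)\right).$$
This finishes the proof. \qed

\section{Proof of Theorem~\ref{refinement}}

Fix a word $W=w_1\cdots w_n$ and an integer $0\leq k\leq n$, and put $s=n-k$. An \emph{ascent} is an index $j$ with $w_j<w_{j+1}$. Let $j_0<\cdots<j_{a-1}$ be the ascents. We put the elements of $\D$ and of $\E(H_r)$ with word $W$ and $k$ non-overlined parts in bijection with the same set of pairs $(\alpha,\beta)$. Here $\alpha$ is a set of $s$ non-negative integers and $\beta$ is a partition into $k$ non-negative parts. We write $|\alpha|$ and $|\beta|$ for their sums.

We begin with $\D$, where the argument is the classical one for $P$-partitions~\cite{Stanley}. List the parts as $\mu_1,\dots,\mu_s,\nu_1,\dots,\nu_k$ in the order used to read the word. The conditions on them are $\mu_1\geq0$, $\nu_k\geq0$ and
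$$\mu_{i+1}-\mu_i\geq1-\chi(i\text{ is an ascent}),\qquad\nu_i-\nu_{i+1}\geq\chi(s+i\text{ is an ascent}).$$
Hence
$$\alpha_i=\mu_i+\#\{h:j_h<i\},\qquad\beta_i=\nu_i-\#\{h:j_h\geq s+i\}$$
defines a bijection onto the pairs $(\alpha,\beta)$, and
\begin{equation}\label{weight}
|\mu|+|\nu|=|\alpha|+|\beta|+\sum_{h=0}^{a-1}(j_h-s).
\end{equation}

We now build $\lambda$ from $(\alpha,\beta)$. Let $G=\alpha\cap\{0,\dots,a-1\}$ and $g=\#G$. Cut $W$ after $w_j$ for every $j<n$, except for $j=j_h$ with $h\in G$. This gives $m=n-g$ increasing factors, which we take as the colours $S_1,\dots,S_m$. Let $\pi$ be the overpartition whose non-overlined parts are those of $\beta$ and whose overlined parts are the numbers $x-a$ with $x\in\alpha\setminus G$. It has $k+s-g=m$ parts. Put
$$\lambda_i=\pi_i+\sum_{l=i}^{m-1}H_r(S_l,S_{l+1}),$$
give this part the colour $S_i$, and overline it if $\pi_i$ is overlined.

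The parts of $\pi$ satisfy $\pi_i-\pi_{i+1}\geq\chi(\pi_{i+1}\text{ is overlined})$ and $\pi_m\geq0$, so $\lambda\in\E(H_r)$. Conversely, take any $\lambda\in\E(H_r)$ with word $W$ and $k$ non-overlined parts. Its colours determine $G$, its parts then determine an overpartition $\pi$, and $(G,\pi)$ comes from exactly one pair $(\alpha,\beta)$.

It remains to compute $|\lambda|$. The entry $H_r(S_l,S_{l+1})$ is the number of ascents $j$ such that $w_{j+1}$ lies in the factor $S_{l+1}$. For such an ascent $j=j_h$, the index $l$ is the number of cuts to the left of $w_{j+1}$, namely $j_h-\#\{x\in G:x\leq h\}$. Therefore
$$\sum_{l=1}^{m-1}lH_r(S_l,S_{l+1})=\sum_{h=0}^{a-1}j_h-\sum_{x\in G}(a-x).$$
Moreover $|\pi|=|\alpha|+|\beta|-\sum_{x\in G}x-a(s-g)$. Adding the two shows that $|\lambda|$ equals the right-hand side of~\eqref{weight}.

Finally, the last $k$ letters of $W$ are the colours of the parts of $\nu$, which gives the product formula. \qed

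\medskip
For example, $\mu=(0_1,1_3,2_2,3_3)$ and $\nu=(2_1,0_2)$ give $W=132312$, $\alpha=\{0,2,3,5\}$ and $\beta=(1,0)$. Then $G=\{0,2\}$, $\pi=(\ov2,1,\ov0,0)$ and $\lambda=(\ov4_{\{1,3\}},3_{\{2\}},\ov1_{\{3\}},0_{\{1,2\}})$.

\section{Proof of Theorem~\ref{main}}

We first reduce the problem to sequences of colours and prove Theorem~\ref{family}. We then show that every companion has the form~\eqref{shape} for some $L$ and some relation. Finally we decide which relations can occur.

\subsection{The number of parts}
Define $P_0^H=1$ and
$$c_m(d)=\frac{(d+1)(d+q)\cdots(d+q^{m-1})}{(q;q)_m},\qquad
P_m^H=\sum_{S_1,\dots,S_m}u_{S_1}\cdots u_{S_m}q^{\sum_{i<m}iH(S_i,S_{i+1})}.$$

\begin{lemma}\label{parts}
The sequences with given colours $S_1,\dots,S_m$ which satisfy~\eqref{diff} and $\lambda_m\geq b$ have generating function $c_m(d)\,q^{mb+\sum_{i<m}iH(S_i,S_{i+1})}$. Consequently $F_H=\sum_mc_m(d)P_m^H$, and $F_H=F_{H'}$ if and only if $P_m^H=P_m^{H'}$ for all $m$.
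\end{lemma}

\begin{proof}
We have $|\lambda|=m\lambda_m+\sum_{i<m}i(\lambda_i-\lambda_{i+1})$. The $i$-th part contributes a factor $d$ if it is not overlined. If it is overlined, it raises the minimal sum by $i-1$. This proves the first claim. A given monomial in $u_1,\dots,u_r$ occurs in only finitely many $P_m^H$, and $c_m(d)$ has degree exactly $m$ in $d$, so the last claim follows.
\end{proof}

We shall use twice the following identity, valid for any $L\subseteq[r]$:
\begin{multline}\label{gauge}
\sum_{i=1}^{m-1}i\bigl(|S_i\cap L|+|S_{i+1}\setminus L|-1\bigr)\\
=\sum_{i=1}^m(i-1)(|S_i|-1)+\sum_{i=1}^m|S_i\cap L|-m|S_m\cap L|.
\end{multline}

\begin{proof}[Proof of Theorem~\ref{family}]
Let $G_p$ be the generating function for the sequences which satisfy~\eqref{diff} for the matrix $H_r$ and have $\lambda_m\geq-|S_m\cap L_p|$. By~\eqref{gauge} and Lemma~\ref{parts}, $G_p$ is obtained from $F_{H_p}$ by replacing $u_i$ with $u_i/q$ for all $i>p$. So we must prove
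\begin{equation}\label{Gp}
G_p=\Phi\prod_{i>p}\frac{1+u_i/q}{1-du_i/q}.
\end{equation}
For $p=r$ this follows from Theorem~\ref{refinement}. Assume that it holds for some $p\geq1$.

The difference $G_{p-1}-G_p$ counts the sequences with $p\in S_m$ and $\lambda_m=-1-|S_m\cap L_p|$. Delete the elements larger than $p$ from $S_m$, and replace $\lambda_m$ by $-1$. This changes neither $\lambda_m+|S_m|$ nor $\min S_m$, so it does not affect~\eqref{diff}. Hence
$$G_{p-1}-G_p=Z\prod_{i>p}(1+u_i/q),$$
where $Z$ counts the sequences with $\max S_m=p$ and $\lambda_m=-1$.

Let $Y(d)$ count the elements of $\E(H_r)$ with $\max S_m=p$, that is, those whose word ends with $p$. By Lemma~\ref{parts}, $Z$ is obtained from $Y(d)$ by replacing each $c_m(d)$ with $(q^{-m}-1)c_m(d)$. From the definition of $c_m$,
$$d(q^{-m}-1)c_m(d)=(1+d)\bigl(c_m(d/q)-c_m(d)\bigr),$$
so $dZ=(1+d)(Y(d/q)-Y(d))$.

By Theorem~\ref{refinement}, $Y(d)-Y(0)$ counts the pairs $(\mu,\nu)\in\D$ in which $\nu$ is non-empty and its least part has colour $p$. Replacing $d$ by $d/q$ lowers every part of $\nu$ by $1$. So $Y(d/q)-Y(d)$ counts the pairs in which the least part of $\nu$ is $(-1)_p$:
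$$Y(d/q)-Y(d)=\Phi\,\frac{du_p}{q}\prod_{i\geq p}\frac1{1-du_i/q}.$$
Combining these formulas with~\eqref{Gp}, we obtain
$$G_{p-1}=G_p\left(1+\frac{(1+d)u_p/q}{1-du_p/q}\right)=G_p\,\frac{1+u_p/q}{1-du_p/q},$$
which is~\eqref{Gp} for $p-1$.
\end{proof}

Thus, for any fixed $p$, a matrix $H$ is a companion if and only if $P_m^H=P_m^{H_p}$ for all $m$. As $\Phi$ is symmetric in $u_1,\dots,u_r$, we are also free to relabel the primary colours.

\subsection{The shape of a companion}

\begin{lemma}\label{intersect}
If $H$ is a companion, there is a set $L\subseteq[r]$ such that $H(S,T)=|S\cap L|+|T\setminus L|-1$ whenever $S\cap T\neq\emptyset$.
\end{lemma}

\begin{proof}
Fix $x\in[r]$, let $X=[r]\setminus\{x\}$, and put $h(A,B)=H(A\cup\{x\},B\cup\{x\})$ for $A,B\subseteq X$. The coefficient of $u_x^m$ in $P_m^H=P_m^{H_r}$ gives
\begin{equation}\label{half}
\sum_{A_1,\dots,A_m\subseteq X}u_{A_1}\cdots u_{A_m}\left(q^{\sum_{i<m}ih(A_i,A_{i+1})}-q^{\sum_{i<m}i|A_{i+1}|}\right)=0.
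\end{equation}
In particular $h(\emptyset,\emptyset)=0$.

Let $A,B,C$ be independent, uniformly random subsets of $X$. Write the usual (Hoeffding) decomposition
$$h(A,B)=h_0+f(A)+g(B)+e(A,B),$$
where $h_0$ is a constant, $f$ and $g$ have mean zero, and $e$ has mean zero in each variable when the other is fixed. The four terms are orthogonal in $L^2$. Put $\ell(A)=|A|-|X|/2$.

By~\eqref{half} with $m=2$, the pairs $(h(A,B),|A|+|B|)$ and $(|B|,|A|+|B|)$ have the same distribution. Comparing variances and covariances gives
$$\|f\|^2+\|g\|^2+\|e\|^2=\|\ell\|^2,\qquad\langle f+g,\ell\rangle=\|\ell\|^2.$$
By~\eqref{half} with $m=3$, the variables $h(A,B)+2h(B,C)$ and $|B|+2|C|$ have the same variance. This reads $5\|\ell\|^2+4\langle f,g\rangle=5\|\ell\|^2$, so $\langle f,g\rangle=0$. Therefore
$$\|f+g-\ell\|^2+\|e\|^2=\|\ell\|^2-2\|\ell\|^2+\|\ell\|^2=0.$$
So $e=0$, and $h(A,B)=h(A,\emptyset)+h(\emptyset,B)$.

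Now~\eqref{half} with $m=2$ becomes
$$\Bigl(\sum_Au_Aq^{h(A,\emptyset)}\Bigr)\Bigl(\sum_Bu_Bq^{h(\emptyset,B)}\Bigr)=\prod_{i\in X}(1+u_i)(1+qu_i).$$
Both factors on the left have constant term $1$ and degree $1$ in each $u_i$, $i\in X$. By unique factorisation, the first is the product of one of $1+u_i$ and $1+qu_i$ for each $i$. Hence there is a set $L^x\subseteq X$ with $h(A,B)=|A\cap L^x|+|B\setminus L^x|$.

For distinct $x,y,i$, both $\chi(i\in L^x)$ and $\chi(i\in L^y)$ equal $H(\{x,y,i\},\{x,y\})-1$. So there is a set $L$ with $L^x=L\setminus\{x\}$ for all $x$, and the lemma follows.
\end{proof}

\begin{lemma}\label{zeroone}
Let $H$ and $L$ be as in Lemma~\ref{intersect}, and put $b(S,T)=|S\cap L|+|T\setminus L|-1$. Then $\delta=H-b$ takes only the values $0$ and $1$.
\end{lemma}

\begin{proof}
Relabel so that $L=L_p$, and let $\delta'(S,T)=\chi(S<T)$, so that $H_p=b+\delta'$. Both $\delta$ and $\delta'$ vanish on pairs of colours which intersect. Fix a colour $J$. All the sums below run over the pairs $(S,T)$ of disjoint colours with union $J$, and $b,\delta,\delta'$ stand for their values at $(S,T)$.

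The coefficient of $u_J$ in $P_2^H=P_2^{H_p}$ gives
\begin{equation}\label{two}
\sum q^b\bigl(q^\delta-q^{\delta'}\bigr)=0.
\end{equation}
A triple of colours which contributes to $u_J^2$ and has two adjacent disjoint colours must be of the form $(S,T,J)$ or $(J,S,T)$. So the coefficient of $u_J^2$ in $P_3^H=P_3^{H_p}$ gives
\begin{equation}\label{three}
\sum\Bigl(q^{b+2b(T,J)}\bigl(q^\delta-q^{\delta'}\bigr)+q^{b(J,S)+2b}\bigl(q^{2\delta}-q^{2\delta'}\bigr)\Bigr)=0.
\end{equation}
Apply $q\frac{\partial}{\partial q}$ once and twice to~\eqref{two}, and twice to~\eqref{three}, and set $q=1$. Using $b(J,S)+b+b(T,J)=2|J|-3$, we find
\begin{gather*}
\sum(\delta-\delta')=0,\qquad\sum2b(\delta-\delta')+\sum(\delta^2-\delta'^2)=0,\\
\sum(6b+8|J|-12)(\delta-\delta')+5\sum(\delta^2-\delta'^2)=0.
\end{gather*}
These equations imply $\sum(\delta^2-\delta'^2)=0$. Hence $\sum\delta(\delta-1)=\sum\delta'(\delta'-1)=0$. As $\delta$ is an integer, every term $\delta(\delta-1)$ is non-negative, and so every term vanishes.
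\end{proof}

\subsection{The induction}
From now on, $H$ has the form~\eqref{shape}, where $\to$ relates only disjoint colours. This covers all companions, by Lemmas~\ref{intersect} and~\ref{zeroone}, and all admissible pairs, by (A1). We relabel so that $L=L_p$, and we take $v_i=u_iq^{\chi(i\in L)}$ as new variables. Define
$$C_j(v;t)=\sum_{S_1\to\cdots\to S_j}v_{S_1}\cdots v_{S_j}\,q^{\sum_i(i-1)|S_i|}\,t^{|S_j\cap L|},$$
and let $C'_j$ be the same polynomial for the relation $<$. These polynomials have non-negative coefficients, and $C_j'$ has degree at most $1$ in each $v_i$. So $(L,\to)$ is admissible if and only if $C_j=C'_j$ for all $j$.

By~\eqref{gauge},
$$q^{\binom m2}P_m^H=\sum_{S_1,\dots,S_m}v_{S_1}\cdots v_{S_m}\,q^{\sum_i(i-1)|S_i|-m|S_m\cap L|}\prod_{i=1}^{m-1}\bigl(1+(q^i-1)\chi(S_i\to S_{i+1})\bigr).$$
Expand the product, and cut the sequence of colours at each index $i$ where the term $1$ is selected. The resulting \emph{segments} are chains, and we get
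\begin{equation}\label{expansion}
q^{\binom m2}P_m^H=\sum_{0=i_0<\cdots<i_s=m}\ \prod_{h=1}^s\Biggl(C_{i_h-i_{h-1}}\bigl(q^{i_{h-1}}v;t_h\bigr)\prod_{i_{h-1}<i<i_h}(q^i-1)\Biggr),
\end{equation}
where $t_h=1$ for $h<s$ and $t_s=q^{-m}$. The same formula holds for $H_p$, with $C'$ in place of $C$.

\begin{proof}[Proof of Theorem~\ref{main}]
If $(L,\to)$ is admissible, then~\eqref{expansion} gives $P_m^H=P_m^{H_p}$ for all $m$, so $H$ is a companion.

Conversely, let $H$ be a companion. We prove $C_j=C'_j$ by induction on $j$, the case $j=1$ being trivial. Let $j\geq2$ and assume the equality for all smaller lengths. Then the terms of~\eqref{expansion} in which all segments are shorter than $j$ are the same for $H$ and $H_p$.

Taking $m=j$ gives $C_j(v;q^{-j})=C'_j(v;q^{-j})$. Setting $q=1$, we see that the colours in any chain of length $j$ are pairwise disjoint. We can therefore write
$$C_j-C'_j=\sum_J\Gamma_J(t)\,v_J.$$
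Fix $J$, and put $n=|J|$, $l=|J\cap L|$ and $e=(j-1)n$. Then $\Gamma_J$ is a polynomial in $t$ and $q$, of degree at most $l$ in $t$ and of degree less than $e$ in $q$.

Let $m\geq j$, and consider the coefficient of $v_J^{m-j+1}$ in~\eqref{expansion}, for either relation. Suppose that some segment has length at least $j$. Its first $j$ colours are pairwise disjoint, while each element of $J$ must lie in $m-j+1$ of the $m$ colours. So these $j$ colours partition $J$, and the other $m-j$ colours all equal $J$. Since $J$ is not related to any of its subsets, this segment has length exactly $j$ and all the others have length $1$.

If the long segment occupies positions $i+1,\dots,i+j$, its contribution to the difference of the two expansions is
$$(-1)^{j-1}(q^{i+1};q)_{j-1}\,q^{in}\,q^{n\left(\binom m2-ij-\binom j2\right)}\times
\begin{cases}q^{-ml}\,\Gamma_J(1)&\text{if }i<m-j,\\ \Gamma_J(q^{-m})&\text{if }i=m-j.\end{cases}$$
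These contributions add up to zero. Putting $h=m-j-i$ and removing a common factor, we obtain
\begin{equation}\label{last}
\Gamma_J(1)\sum_{h=1}^{m-j}(q^{m-j-h+1};q)_{j-1}\,q^{eh}+(q^{m-j+1};q)_{j-1}\,q^{ml}\,\Gamma_J(q^{-m})=0.
\end{equation}

Let $\gamma$ be the coefficient of $t^l$ in $\Gamma_J$. Letting $m\to\infty$ in~\eqref{last}, in the ring of formal power series in $q$, gives
$$\Gamma_J(1)\,\frac{q^e}{1-q^e}+\gamma=0.$$
The first term is divisible by $q^e$, whereas $\gamma$ has degree less than $e$. Hence $\gamma=0$ and $\Gamma_J(1)=0$. Now~\eqref{last} shows that $\Gamma_J(q^{-m})=0$ for every $m\geq j$, so $\Gamma_J=0$. Thus $C_j=C'_j$, which completes the induction and shows that $(L,\to)$ is admissible.
\end{proof}

\begin{thebibliography}{Dou17}

\bibitem[AG93]{AG93} K.~Alladi and B.~Gordon, \emph{Generalizations of Schur's partition theorem}, Manuscripta Math. 79 (1993), 113--126.

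\bibitem[AG95]{AG95} K.~Alladi and B.~Gordon, \emph{Schur's partition theorem, companions, refinements and generalizations}, Trans. Amer. Math. Soc. 347 (1995), 1591--1608.

\bibitem[And68]{And68} G.~E. Andrews, \emph{A new generalization of Schur's second partition theorem}, Acta Arith. 14 (1968), 429--434.

\bibitem[And69]{And69} G.~E. Andrews, \emph{A general theorem on partitions with difference conditions}, Amer. J. Math. 91 (1969), 18--24.

\bibitem[CL06]{CL} S.~Corteel and J.~Lovejoy, \emph{An iterative-bijective approach to generalizations of Schur's theorem}, European J. Combin. 27 (2006), 496--512.

\bibitem[Dou17]{Dousse} J.~Dousse, \emph{Unification, refinements and companions of generalisations of Schur's theorem}, in: Analytic Number Theory, Modular Forms and $q$-Hypergeometric Series, Springer, 2017; arXiv:1606.09623.

\bibitem[FZ96]{FZ} D.~Foata and D.~Zeilberger, \emph{Graphical major indices}, J. Comput. Appl. Math. 68 (1996), 79--101.

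\bibitem[Kas08]{Kas} A.~Kasraoui, \emph{A classification of mahonian maj-inv statistics}, arXiv:0804.2145.

\bibitem[Kon20]{Konan} I.~Konan, \emph{Weighted words at degree two, I: Bressoud's algorithm as an energy transfer}, arXiv:2001.10927.

\bibitem[Lov05]{Lov05} J.~Lovejoy, \emph{A theorem on seven-colored overpartitions and its applications}, Int. J. Number Theory 1 (2005), 215--224.

\bibitem[Lov17]{Lov17} J.~Lovejoy, \emph{Asymmetric generalizations of Schur's theorem}, in: Analytic Number Theory, Modular Forms and $q$-Hypergeometric Series, Springer, 2017, 463--476.

\bibitem[RW15]{RW} J.~B. Remmel and A.~T. Wilson, \emph{An extension of MacMahon's equidistribution theorem to ordered set partitions}, J. Combin. Theory Ser. A 134 (2015), 242--277.

\bibitem[Sch26]{Schur} I.~Schur, \emph{Zur additiven Zahlentheorie}, Sitzungsber. Preuss. Akad. Wiss. Phys.-Math. Kl. (1926), 488--495.

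\bibitem[Sta72]{Stanley} R.~P. Stanley, \emph{Ordered structures and partitions}, Mem. Amer. Math. Soc. 119 (1972).

\bibitem[Vel25]{Vel} L.~Velenik, \emph{An iterative-bijective approach to asymmetric generalizations of Schur's theorem}, arXiv:2510.00846.

\bibitem[Wil16]{Wilson} A.~T. Wilson, \emph{An extension of MacMahon's equidistribution theorem to ordered multiset partitions}, Electron. J. Combin. 23 (2016), Paper 1.5.

\end{thebibliography}

\end{document}
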